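\documentclass[12pt]{article}
\usepackage{times,amssymb,amsmath}

\def\OO{{\mathcal O}}
\def\SS{{\mathcal S}}
\def\Ind{{\rm Ind}}
\def\Irr{{\rm Irr}}
\def\Rep{{\rm Rep}}
\def\sgn{{\rm sgn}}
\def\pf{\noindent{\bf Proof. }}
\def\qed{\hfill$\Box$\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{On substrata of conjugacy classes in a reductive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Lusztig's conjectural unitriangular parametrization of the
substrata of a simple algebraic group by the irreducible representations of
its Weyl group holds if and only if the group is of type $A_n$, $B_n$ or
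$C_n$ with $n\leq 4$, $D_4$, $D_5$, $G_2$ or $E_6$. The answer is the same in
every characteristic. For the classical groups we classify the substrata by
means of a graph attached to a symbol. We also prove, in all types other than
$E_7$ and $E_8$, Lusztig's conjecture that the representations indexing the
substrata do not depend on the characteristic.
\end{abstract}

\section{Introduction}

The conjugacy classes of a connected reductive group $G$ come in continuous
families, and there is more than one way to arrange them in finitely many
pieces. The pieces dictated by the action are the sheets, obtained by fixing
the dimension of the classes and passing to irreducible components. For Lie
algebras they were classified in \cite{BK,Bo}. For groups in good
characteristic this was done by Carnovale and Esposito \cite{CE}, and bad
characteristic was treated in \cite{ACE}. A sheet is a union of Jordan
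classes, each of which is governed by a unipotent class in the connected
centralizer of a semisimple element. Inside a sheet one passes from a Jordan
class to a more special one by induction of unipotent classes, and the dense
Jordan class carries a rigid one.

A partition of a different kind comes from Springer theory. The top homology
$V_g$ of the Springer fibre at $g\in G$ is a representation of the Weyl group
$W$, with a distinguished irreducible constituent $V''_g$. Lusztig's strata
\cite{L15} are the fibres of $g\mapsto V''_g$. They are indexed by a subset
$\Irr_*(W)$ of $\Irr(W)$ that does not depend on the characteristic. Carnovale
proved that they are unions of sheets \cite{C15} and that they are locally
closed \cite{C20}.

Recently Lusztig \cite{L26} refined the strata by retaining a larger
submodule $V'_g$ of $V_g$, made of those constituents that do not occur at any
class of smaller dimension. The fibres of $g\mapsto V'_g$ are the substrata.
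He conjectured that the modules $V'_g$ arising in a stratum are related by a
unitriangular matrix to a fibre of his map $\xi\colon\Irr(W)\to\Irr_*(W)$
from \cite{L23}, so that the substrata would be in canonical bijection with
$\Irr(W)$. He also conjectured that the set of these modules is independent of
the characteristic. Both statements are verified in \cite{L26} for $GL_n$,
$Sp_4$ and $Sp_6$, and we know of no other case in the literature.

The aim of this paper is to decide the first conjecture for every simple
group in every characteristic. It holds in types $A_n$, $G_2$ and $E_6$ and
for the classical groups of small rank, and it fails in all other cases
(Theorem \ref{main} (1)). It can fail in two opposite ways. Two irreducible
representations may be inseparable along a stratum: for this reason $Sp_{10}$
has $35$ substrata against $36$ irreducible representations. On the other
hand, the modules in a stratum may be linearly dependent: $F_4$ has $27$
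substrata against $25$ irreducible representations. For the classical groups
we list all substrata (Theorem \ref{classical}) and determine what remains of
triangularity (Corollary \ref{triangular}).

The second conjecture fares better. We prove it for all classical groups and
in types $G_2$, $F_4$ and $E_6$ (Theorem \ref{main} (2)). We do not decide it
in types $E_7$ and $E_8$.

Our guide is the description of sheets in \cite{CE}. The module $V'_g$ is
constant on Jordan classes and can only grow under induction (Proposition
\ref{monotone}). Its smallest values are therefore taken on the dense Jordan
classes of sheets, and its largest values on classes with semisimple
centralizer. In the classical groups we make the growth explicit with the
symbols of \cite{L84,LS85}.

Some of the ingredients have precedents. Addition of symbols was used by
Lusztig to compute $V''_g$ in \cite{L09,L15}; what we add is control of the
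other constituents. The growth of $V'_g$ along a sheet is a counterpart, for
Weyl group representations, of the distinction between birational and
non-birational induction studied in \cite{Lo,Am}.

\section{Notation}

Throughout, $G$ is a quasi-simple algebraic group over an algebraically closed
field of characteristic $p\geq0$, with maximal torus $T$ and Weyl group $W$.
Nothing in what follows is affected by a central isogeny. A pseudo-Levi
subgroup is the connected centralizer of a semisimple element, which we take
in $T$. It is called isolated if it is semisimple. Its Levi envelope is the
smallest Levi subgroup of $G$ containing it. The Weyl group of a pseudo-Levi
subgroup $M$ is denoted by $W_M$.

For $E\in\Irr(W)$, let $n_E$ be the lowest degree in which $E$ occurs in the
symmetric algebra of the reflection representation. We write $\Lambda^k$ for
the $k$-th exterior power of the latter. In the exceptional types we use the
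labels $\phi_{\dim E,n_E}$ and the names of unipotent classes in \cite{Car}.

For $u$ unipotent in $M$, let $A(u)$ be the component group of its
centralizer and let ${\mathcal B}^M_u$ be its Springer fibre. The top homology
of ${\mathcal B}^M_u$ is
$$V^M_u=\bigoplus_\rho(\dim\rho)\,E_{u,\rho},$$
where $\rho$ runs over the irreducible representations of $A(u)$ occurring in
the Springer correspondence. The regular class gives the trivial
representation. We say that $E_{u,\rho}$ is attached to $u$.

Let $g=su$ be the Jordan decomposition of $g\in G$ and let $M=C_G(s)^\circ$.
By \cite[2.2]{L15}, the dimension $b(g)$ and the top homology $V_g$ of the
Springer fibre at $g$ are
\begin{equation}\label{Vg}
b(g)=\dim{\mathcal B}^M_u,\qquad V_g=\Ind_{W_M}^W V^M_u.
\end{equation}
Moreover, $V_g$ has a constituent $V''_g$ of multiplicity one with
$n_{V''_g}=b(g)$, and all other constituents $E$ have $n_E>b(g)$. The set
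$\Irr_*(W)$ of all $V''_g$ is independent of $p$. It is the union, over all
characteristics, of the sets of the $E_{u,1}$ with $u\in G$ unipotent
\cite{L15}. The common value of $V''_g$ on a stratum $\Sigma$ is denoted by
$E_\Sigma$.

Every $E\in\Irr(W)$ occurs in $V_g$ for $g$ regular semisimple, so we may set
$$\beta(E)=\max\{b(g)~|~E\mbox{ occurs in }V_g\}.$$
The inductive definition in \cite[\S3]{L26} amounts to saying that $V'_g$ is
the sum of the $E$-isotypic components of $V_g$ with $\beta(E)=b(g)$. From the
above we get
\begin{equation}\label{beta}
\beta(E)\leq n_E,\quad\mbox{with equality if and only if }E\in\Irr_*(W).
\end{equation}
Hence $V'_g$ contains $V''_g$ once, and contains no other element of
$\Irr_*(W)$. Let $\Rep_\Sigma$ be the set of isomorphism classes of the $V'_g$
for $g\in\Sigma$. It indexes the substrata contained in $\Sigma$. The
conjectures in \cite[4(b),(c)]{L26} assert the following for every stratum
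$\Sigma$.

\begin{enumerate}
\item[(b)] All constituents of the members of $\Rep_\Sigma$ lie in
$\xi^{-1}(E_\Sigma)$. For suitable orderings, their multiplicities form a
square triangular matrix with diagonal entries $1$, indexed by $\Rep_\Sigma$
and $\xi^{-1}(E_\Sigma)$.
\item[(c)] The set $\Rep_\Sigma$ depends only on $W$ and $E_\Sigma$, and not
on the base field.
\end{enumerate}

The map $\xi$ is defined in \cite[1.8]{L23} through the Springer
correspondence in bad characteristic. We only need to know that it is the
identity on $\Irr_*(W)$, and that in types $B_n$, $C_n$, $D_n$ and $E_6$ it is
given by $E_{u,\rho}\mapsto E_{u,1}$ in characteristic $2$.

\begin{remark}\label{tests}
If {\rm(b)} holds for $\Sigma$, then the members of $\Rep_\Sigma$ are linearly
independent and one of them is irreducible. Each of our counterexamples
violates one of these two properties, so none of them depends on the
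definition of $\xi$.
\end{remark}

\section{Jordan classes and induction}

A Jordan class is described by a triple $(M,Z(M)^\circ s,\OO)$, with
$M=C_G(s)^\circ$ and $\OO$ a unipotent class in $M$ \cite[Proposition
4.12]{CE}. By \eqref{Vg}, the modules $V_g$ and $V'_g$ depend only on $M$ and
$\OO$.

\begin{definition}
A datum is a pair $(M,\OO)$ consisting of a pseudo-Levi subgroup and one of
its unipotent classes. It is induced from $(L,\OO')$ if $L$ is a Levi subgroup
of $M$ and $\OO=\Ind_L^M\OO'$. It is rigid if $\OO$ is rigid in $M$, and
isolated if $M$ is isolated.
\end{definition}

We write $b(M,\OO)$, $V(M,\OO)$ and $V'(M,\OO)$ for the values at any element
with this datum. The rigid data are those of the dense Jordan classes of the
sheets \cite[Theorem 5.6]{CE}. The next lemma is essentially contained in
\cite{CE}; we give an argument that is valid for all $p$.

\begin{lemma}\label{updown}
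Every datum is induced from a rigid datum. Every datum induces to an isolated
datum.
\end{lemma}
\pf Let $L$ be a Levi subgroup of $M=C_G(s)^\circ$ containing $T$. A root that
is not a root of $L$ is not identically $1$ on the irreducible set
$Z(L)^\circ s$. Thus $L$ is the connected centralizer of a general element of
this set, so it is a pseudo-Levi subgroup. The first statement now follows
from transitivity of induction.

If $L=C_G(t)^\circ$ is not isolated, some root $\alpha$ is non-trivial on
$Z(L)^\circ$, so $\alpha(s)=1$ for some $s\in Z(L)^\circ t$. Then
$M=C_G(s)^\circ$ properly contains $L$, and $L=C_M(Z(L)^\circ)$ is a Levi
subgroup of $M$. Iteration gives the second statement.\qed

\begin{proposition}\label{monotone}
Let $(M,\OO)$ be induced from $(L,\OO')$, and let $u\in\OO$ and $v\in\OO'$.
There is a subgroup $H$ of $A(u)$ such that
\begin{equation}\label{H}
\Ind_{W_L}^{W_M}V^L_v=\bigoplus_\rho(\dim\rho^H)\,E_{u,\rho}\ \oplus\ R,
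\end{equation}
where the constituents of $R$ are attached to classes of dimension smaller
than $\dim\OO$. The module $V'(L,\OO')$ is isomorphic to a submodule of
$V'(M,\OO)$, and the two data belong to the same stratum. If all simple
factors of $M$ are of type $A$, the two modules are isomorphic.
\end{proposition}
\pf Let $P=LU_P$ be a parabolic subgroup of $M$. For $u'\in M$ unipotent, set
$Y=\{x\in M~|~x^{-1}u'x\in vU_P\}$. We recall the restriction formula for the
Springer correspondence, see \cite[\S8]{L84} and \cite[0.4]{Sp85}. We have
$$\dim Y\leq\tfrac12(\dim C_M(u')+\dim C_L(v))+\dim U_P,$$
and $A(u')\times A(v)$ permutes the components of $Y$ attaining this bound.
The multiplicity of $\rho\otimes\rho'^*$ in the resulting permutation
representation equals that of $E_{v,\rho'}$ in the restriction of
$E_{u',\rho}$. It is zero if $\rho$ occurs in the Springer correspondence and
$\rho'$ does not. Summing over $\rho'$, we see that the multiplicity of
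$E_{u',\rho}$ in the left hand side of \eqref{H} is the multiplicity of $\rho$
in the permutation representation of $A(u')$.

If $Y\neq\emptyset$, then $u'\in\overline\OO$. For $u'=u$, the map
$x\mapsto x^{-1}ux$ sends $Y$ onto the dense open subset $\OO\cap vU_P$ of
$vU_P$, and its fibres are cosets of $C_M(u)$. Also
$\dim C_M(u)=\dim C_L(v)$ by \cite{LS79}. So all components of $Y$ attain the
bound and $A(u)$ permutes them transitively. Taking for $H$ a stabilizer we
obtain \eqref{H}.

The two data have the same value $b$. A constituent of $\Ind_{W_M}^WR$ occurs
in $V(M,\OO'')$ for a class $\OO''$ of smaller dimension, so it has
$\beta>b$. The remaining summand of \eqref{H} is a non-zero submodule of
$V^M_u$, and it is all of $V_u^M$ in type $A$, where $V^M_u$ is irreducible.
This gives the statements on $V'$. The strata agree because $V'$ contains
exactly one element of $\Irr_*(W)$.\qed

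\begin{corollary}\label{extremes}
Let $E\in\Irr(W)$. Then $\beta(E)$ is attained at an isolated datum. The
largest multiplicity of $E$ in a member of $\Rep_\Sigma$ is attained at an
isolated datum in $\Sigma$, and the smallest at a rigid datum in $\Sigma$.
\end{corollary}
\pf Combine Lemma \ref{updown} and Proposition \ref{monotone}.\qed

\section{Symbols}

Let $W_m$ be the Weyl group of type $B_m$. We encode a bipartition
$(\lambda,\mu)$ of $m$ in the sequence
$$c=(\lambda_1,\mu_1,\lambda_2,\mu_2,\ldots),$$
omitting the final zeros in examples. From now on a {\em sequence of size} $m$
is one of this form. The corresponding irreducible representation of $W_m$ is
$E_c$, with $E_{(m)}$ the trivial and $E_{(m-1,1)}$ the reflection
representation. We have $n_{E_c}=\nu(c):=\sum_i(i-1)c_i$. Induction from a
product of groups $W_{m_j}$ will be denoted by $\times$.

Fix a {\em type} $\tau=(e,f)$, with $e,f$ non-negative integers, and put
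$t=e+f$. The {\em symbol} of $c$ is
$$x=c-(0,\,e,\,t,\,t+e,\,2t,\,2t+e,\ldots).$$
Its first row consists of the entries in odd position and its second row of
those in even position. Along each row the entries decrease by at least $t$ at
each step. The {\em gaps} of $c$ are the numbers $\gamma_i=x_i-x_{i+1}$. We
call $c$ {\em distinguished} if all $\gamma_i\geq0$. The gap sequences of
distinguished sequences are characterized by the conditions
\begin{equation}\label{gaps}
\gamma_i\geq0,\qquad\gamma_i+\gamma_{i+1}\geq t,\qquad
(\gamma_{2j-1},\gamma_{2j})=(e,f)\ \mbox{ for }j\gg0.
\end{equation}
Indeed, $c$ is recovered from its gaps, and
$c_i-c_{i+2}=\gamma_i+\gamma_{i+1}-t$. Symbols and gaps are additive in the
pair $(c,\tau)$.

Two sequences are {\em similar} if their symbols differ by a permutation of
finitely many entries. Among any three entries of a symbol, two lie in the
same row. Sorting a symbol therefore gives a symbol, and each sequence $d$ is
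similar to exactly one distinguished sequence $d^*$. For $c$ distinguished we
set $[c]=\bigoplus_{d^*=c}E_d$.

A {\em colouring} is a map $\kappa$ from the positive integers to $\{1,2\}$
such that, for all large $k$, exactly $\lceil k/2\rceil$ of the first $k$
positions have colour $1$. We say that $\kappa$ {\em alternates at} $i$ if
$\kappa(i)\neq\kappa(i+1)$. Let $c$ be distinguished, and distribute the
entries of its symbol, in order, into two rows according to their colour. By
\eqref{gaps}, the result is a symbol if and only if $\kappa$ alternates at all
$i$ with $\gamma_i<t$. We then denote the corresponding sequence by
$\kappa c$. Every sequence similar to $c$ arises in this way. For a set $D$
containing $\{i~|~\gamma_i<t\}$, let $[c,D]$ be the sum of the distinct
representations $E_{\kappa c}$ with $\kappa$ alternating at every $i\in D$.

\begin{proposition}\label{product}
For $j=1,\ldots,r$, let $c^j$ be distinguished of type $\tau_j=(e_j,f_j)$,
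with gaps $\gamma^j_i$. Regard $c=\sum_jc^j$ as a sequence of type
$\sum_j\tau_j$, and set
$$D=\{i~|~\gamma_i^j<e_j+f_j\mbox{ for some }j\}.$$
Then $c$ is distinguished and
$$[c^1]\times\cdots\times[c^r]=[c,D]\oplus R,$$
where every constituent $E_d$ of $R$ satisfies $\nu(d^*)>\nu(c)$.
\end{proposition}
\pf By additivity of gaps, $c$ is distinguished and $D$ contains all $i$ with
$\gamma_i<t$. For a sequence $d$, let $s_{a,b}(d)$ be the sum of the first $a$
entries in the first row of its symbol and of the first $b$ entries in the
second row.

Let $E_d$ occur in $E_{d^1}\times\cdots\times E_{d^r}$, with $d^j$ similar to
$c^j$. By the Littlewood--Richardson rule, each of the two partitions in $d$
is dominated by the sum of the corresponding partitions in the $d^j$, and the
multiplicity is one if $d=\sum_jd^j$. Hence
$s_{a,b}(d)\leq\sum_js_{a,b}(d^j)$ for all $a,b$.

Fix a colouring $\kappa$ with $d=\kappa d^*$. Let $a_k$ and $b_k$ count the
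two colours among the first $k$ positions. If $y$, $x^j$ and $x$ are the
symbols of $d^*$, $c^j$ and $c$, then
\begin{equation}\label{chain}
\sum_{i\leq k}y_i=s_{a_k,b_k}(d)\leq\sum_js_{a_k,b_k}(d^j)
\leq\sum_j\sum_{i\leq k}x^j_i=\sum_{i\leq k}x_i.
\end{equation}
The sequences $d^*$ and $c$ have the same size, so
$\nu(d^*)-\nu(c)=\sum_k\sum_{i\leq k}(x_i-y_i)\geq0$.

Suppose that $\nu(d^*)=\nu(c)$. Then \eqref{chain} consists of equalities for
all $k$, and $d^*=c$. Taking differences of consecutive equalities
$s_{a_k,b_k}(d^j)=\sum_{i\leq k}x_i^j$ we find $d^j=\kappa c^j$. So $\kappa$
alternates on $D$, and $d=\kappa c=\sum_jd^j$. Since $\kappa$ was chosen in
terms of $d$ alone, the $d^j$ are determined by $d$. Thus $E_d$ has
multiplicity one in the whole product.

Conversely, if $\kappa$ alternates on $D$, then every $\kappa c^j$ is defined
and $E_{\kappa c}$ occurs in the product of the $E_{\kappa c^j}$.\qed

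We now recall the Springer correspondence for the classical groups, see
\cite[\S\S12, 13]{L84} and \cite{LS85}. Assign a type to each of them as
follows.
$$\begin{array}{c|ccc|cc}
&\multicolumn{3}{c|}{p\neq2}&\multicolumn{2}{c}{p=2}\\
K&Sp_{2m}&SO_{2m+1}&SO_{2m}&Sp_{2m}&SO_{2m}\\ \hline
\tau&(1,1)&(2,0)&(0,2)&(2,2)&(0,4)
\end{array}$$
For $v\in K$ unipotent there is a distinguished sequence $c$ of size $m$ with
\begin{equation}\label{springer}
\Ind_{W_K}^{W_m}V_v^K=[c],\qquad\nu(c)=\dim{\mathcal B}_v^K,
\end{equation}
and every such $c$ occurs. We allow $m=0$, and also the torus $SO_2$. For
$p=2$, the bijective isogeny between $SO_{2m+1}$ and $Sp_{2m}$ makes it
unnecessary to list the former.

To $GL_m$ we assign the type $(0,0)$, whose distinguished sequences are the
partitions. Let $v\in GL_m$ have Jordan blocks $c$. The multiplicity of the
bipartition $(\lambda,\mu)$ in $\Ind_{S_m}^{W_m}V_v$ is the
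Littlewood--Richardson coefficient of $c$ in the product of $\lambda$ and
$\mu$. It vanishes unless $c$ dominates $\lambda\cup\mu$, and it is one if
$c=\lambda\cup\mu$. So \eqref{springer} holds for $GL_m$ up to summands $[d]$
with $\nu(d)>\nu(c)$.

\begin{remark}\label{addition}
Propositions \ref{monotone} and \ref{product} recover the known fact that
induction of unipotent classes from a Levi subgroup of a classical group
corresponds to addition of sequences.
\end{remark}

\section{Classical groups}

In this section $G$ is of type $B_n$, $C_n$ or $D_n$. Whatever $p$ is,
sequences of size $n$ are given the type $(2,2)$ in the first two cases and
$(0,4)$ in the third. Thus $t=4$.

Let $c$ be distinguished and let $D_0=\{i~|~\gamma_i<4\}$. Join the positions
$i$ and $i+1$ whenever $i\in D_0$, and call the connected components {\em
blocks}. If $\gamma_i=0$, then $\{i,i+1\}$ is a block by \eqref{gaps}, and we
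call it a {\em double}. The other blocks are called {\em intervals}. There are
finitely many intervals. In types $B_n$ and $C_n$ the last one is infinite,
and in type $D_n$ they are all finite.

\begin{definition}
An edge of $c$ is an index $i$ such that $i$ and $i+1$ lie in two different
intervals. A set $S$ of finite intervals is balanced if its union contains as
many odd as even positions. Its boundary $\partial S$ is the set of edges $i$
such that exactly one of $i$ and $i+1$ lies in the union of $S$.
\end{definition}

The intervals and the edges form a graph, which is a disjoint union of paths.
A colouring that alternates on $D_0$ is obtained from the colouring by parity
by exchanging the colours on finitely many doubles and on a balanced set $S$.
The doubles have no effect on $\kappa c$, whereas an entry in an interval
occurs only once in the symbol. Therefore the sequences similar to $c$ are in
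bijection with the balanced sets, $S\mapsto c_S$. For a set $D'$ of edges we
have
\begin{equation}\label{cD}
[c,D_0\cup D']=\bigoplus_{\partial S\cap D'=\emptyset}E_{c_S}.
\end{equation}

\begin{lemma}\label{occur}
For every $g\in G$ there are a distinguished sequence $c$ of size $n$ with
$\nu(c)=b(g)$ and a set $D'$ of edges of $c$ such that
$$\Ind_W^{W_n}V_g=[c,D_0\cup D']\oplus R,$$
where every constituent $E_d$ of $R$ satisfies $\nu(d^*)>b(g)$. In every
characteristic, all pairs $(c,D')$ occur.
\end{lemma}
\pf We may take $G$ to be symplectic or special orthogonal. For $p=2$, a
pseudo-Levi subgroup is a product of general linear groups and of one group of
the same kind as $G$. For $p\neq2$, it is a product of general linear groups
and of $Sp_{2a}\times Sp_{2b}$, $SO_{2a+1}\times SO_{2b}$ or
$SO_{2a}\times SO_{2b}$, according to the kind of $G$. Factors of rank $0$ are
counted. In all cases the types of the factors add up to $(2,2)$ or $(0,4)$,
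as required.

By \eqref{Vg}, \eqref{springer} and Proposition \ref{product}, we get the
decomposition with some $D\supset D_0$ in place of $D_0\cup D'$. The extra
summands coming from the general linear factors contribute only to $R$. If
$i\in D\setminus D_0$, then $\gamma_i^j<e_j+f_j$ for some $j$. By \eqref{gaps}
the gaps of $c^j$ adjacent to $\gamma_i^j$ are positive, hence so are those of
$c$. Thus neither $i$ nor $i+1$ lies in a double, and $i$ is an edge.

Now let $c$ and $D'$ be given, and put $D=D_0\cup D'$. If $i\in D'$, then
$\gamma_i\geq4$ and the adjacent gaps are at least $1$.

Let $p=2$. Replacing $\gamma_i$ by $3$ for all $i\in D'$ preserves
\eqref{gaps}. We get a distinguished sequence $c'$ whose gaps are smaller than
$4$ exactly on $D$, and $c-c'$ is a partition. The sequences $c-c'$ and $c'$
define the required unipotent class in a Levi subgroup with two factors.

Let $p\neq2$. We shall use a pseudo-Levi subgroup with no general linear
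factor. We must write $\gamma=\gamma'+\gamma''$, where $\gamma'$ and
$\gamma''$ satisfy \eqref{gaps} for the types of the two factors, and
$$\min(\gamma_i',\gamma_i'')\leq1\quad\mbox{if and only if}\quad i\in D.$$
Put $r_i'=\max(2-\gamma_i',0)$ and $r_i''=\max(2-\gamma_i'',0)$. The
inequalities in \eqref{gaps} become $\gamma'_i\geq r'_{i+1}$ and
$\gamma''_i\geq r''_{i+1}$. We proceed by descending induction, maintaining
$$r'_{i+1}+r''_{i+1}\leq\gamma_i.$$
For large $i$ the values are prescribed by the types, and they satisfy all
these conditions. Assume that the values at $i+1$ have been chosen.
\begin{enumerate}
\item If $\gamma_i\leq3$, choose $\gamma'_i\in[r'_{i+1},2]$ and
$\gamma_i''\in[r''_{i+1},2]$ with sum $\gamma_i$. Then
$r'_i+r''_i=4-\gamma_i$.
\item If $\gamma_i\geq4$ and $i\notin D$, choose both summands at least $2$.
Then $r_i'+r_i''=0$.
\item If $i\in D'$, then $\gamma_{i+1}\geq1$, so one of $r'_{i+1}$ and
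$r''_{i+1}$ is at most $1$. Say it is the first, and take $\gamma_i'=1$ and
$\gamma''_i=\gamma_i-1$. Then $r_i'+r_i''=1$.
\end{enumerate}
If $i>1$, we have $r_i'+r_i''\leq\gamma_{i-1}$ in all three cases, so the
construction can be continued.\qed

In type $D_n$, exchanging the two partitions in $c_S$ replaces $S$ by its
complement in the set of all intervals. If $c$ has no interval, its two
partitions coincide and the restriction of $E_c$ to $W$ has two constituents;
we call $c$ degenerate. Otherwise each $E_{c_S}$ restricts irreducibly.

For $c$ non-degenerate, let $\SS(c)$ be the set of balanced sets, taken up to
complement in type $D_n$. For $S\in\SS(c)$, let $E_S$ be the restriction of
$E_{c_S}$ to $W$. The boundary $\partial S$ is well defined on $\SS(c)$. For a
set $U$ of edges we put
$$V_U=\bigoplus_{S\in\SS(c),\ \partial S\subset U}E_S.$$

\begin{theorem}\label{classical}
Let $G$ be of type $B_n$, $C_n$ or $D_n$, in any characteristic. A
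non-degenerate distinguished sequence $c$ of size $n$ determines a stratum
$\Sigma$ with $E_\Sigma=E_\emptyset$, and:
\begin{enumerate}
\item[(1)] $\xi^{-1}(E_\Sigma)=\{E_S~|~S\in\SS(c)\}$.
\item[(2)] $\Rep_\Sigma=\{V_U~|~U\mbox{ a set of edges of }c\}$.
\item[(3)] The substrata in $\Sigma$ are in bijection with the sets of edges
that are unions of boundaries $\partial S$, with $S\in\SS(c)$.
\end{enumerate}
The remaining strata correspond to the two constituents of $E_c$ for $c$
degenerate. For them $\Rep_\Sigma=\xi^{-1}(E_\Sigma)=\{E_\Sigma\}$.
\end{theorem}
\pf Let $E\in\Irr(W)$ occur in the restriction of $E_d$. By Lemma \ref{occur}
and Frobenius reciprocity, $E$ can occur in $V_g$ only if
$b(g)\leq\nu(d^*)$. Equality is attained by taking $c=d^*$ and $D'=\emptyset$;
in the degenerate case we also use conjugation by the full orthogonal group,
which exchanges the two constituents. Hence $\beta(E)=\nu(d^*)$, and
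$$\Ind_W^{W_n}V'_g=[c,D_0\cup D'].$$
If $c$ is degenerate, $V'_g$ is one of the two constituents of $E_c$.
Otherwise \eqref{cD} gives $V'_g=V_U$, with $U$ the set of edges not in $D'$.
Here $n_{E_\emptyset}=\nu(c)=b(g)$, so $V''_g=E_\emptyset$. As all pairs
$(c,D')$ occur, we have (2).

The module $V_U$ determines, and is determined by, the union of the boundaries
contained in $U$. This gives (3). The statements on $\xi$ follow from
\eqref{springer} for $p=2$.\qed

\begin{corollary}\label{triangular}
Property {\rm(c)} holds for the classical groups. For the stratum $\Sigma$ of
a non-degenerate $c$ we have:
\begin{enumerate}
\item[(1)] The distinct modules $V_{\partial S}$ form a basis of the span of
$\Rep_\Sigma$. They are related by a unitriangular matrix to the sums of the
$E_S$ over the fibres of $\partial$.
\item[(2)] Property {\rm(b)} holds for $\Sigma$ if and only if $\partial$ is
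injective on $\SS(c)$ and its image is closed under unions.
\end{enumerate}
\end{corollary}
\pf The description in Theorem \ref{classical} does not involve $p$, and it is
the same for $B_n$ and $C_n$. Every $V_U$ is a sum of the fibre sums in (1).
The matrix expressing the $V_{\partial S}$ in terms of these is the incidence
matrix of the image of $\partial$, ordered by inclusion. This proves (1) and
the sufficiency in (2).

If (b) holds, the span of $\Rep_\Sigma$ has dimension $|\SS(c)|$, so
$\partial$ is injective by (1). Moreover $|\Rep_\Sigma|=|\SS(c)|$, so by
Theorem \ref{classical} (3) every union of boundaries is a boundary.\qed

\begin{example}\label{few}{\rm
In types $B_n$ and $C_n$ with $n\geq5$, let $c=(n-4,2,0,2)$. Its gaps are
$(n-4,4,0,4,2,2,\ldots)$, so $\{3,4\}$ is a double. The only non-empty
balanced set covers the positions $1$ and $2$, and its boundary is empty. The
stratum is a single substratum, on which
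$$V'_g=E_{(n-4,2,0,2)}\oplus E_{(0,n-2,0,2)}.$$
In type $D_n$ with $n\geq6$, let $c=(n-4,1,1,1,1)$, with gaps
$(n-5,4,0,4,1,4,0,4,\ldots)$. Again $\SS(c)$ has two elements, both with empty
boundary. The stratum is a single substratum and $V'_g$ is reducible.

The discrepancy can be arbitrarily large. If the gaps are $(1,4,0,4)$ repeated
$k$ times, followed by $2,2,\ldots$, there is one substratum while
$\xi^{-1}(E_\Sigma)$ has $2^k$ elements.}
\end{example}

\begin{example}\label{many}{\rm
In types $B_{12}$ and $C_{12}$, let $c=(6,4,2)$, with gaps
$(4,4,4,2,2,\ldots)$. The finite intervals are $\{1\}$, $\{2\}$, $\{3\}$ and
the edges are $1,2,3$. There are three balanced sets, with boundaries
$\emptyset$, $\{2\}$ and $\{1,3\}$. So there are four substrata, involving
only three irreducible representations.}
\end{example}

\begin{example}\label{small}{\rm
In types $B_n$ and $C_n$ with $n\leq4$, the sequences that are not
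distinguished are $(0,3)$, $(0,4)$ and $(0,3,0,1)$. They are similar to
$(1,2)$, $(2,2)$ and $(1,2,0,1)$. In each case the only finite interval is
$\{1,2\}$, and an edge joins it to the infinite one. For $n=5$ the same
happens for $(0,5)$, $(1,4)$, $(0,4,0,1)$ and $(0,3,0,1,0,1)$. The only other
sequence that is not distinguished is $(0,3,0,2)$, from Example \ref{few}.
This gives $35$ substrata in $Sp_{10}$.

In types $D_4$ and $D_5$, the representations for which neither ordering of
the two partitions is distinguished come from $(2,1,0,1)$, $(3,1,0,1)$ and
$(2,1,0,1,0,1)$. They are similar to $(2,1,1)$, $(3,1,1)$ and $(2,1,1,0,1)$.
In each case there are two intervals, of even length, joined by an edge.}
\end{example}

\section{Exceptional groups}

We use the Springer correspondence as tabulated in \cite[\S13.3]{Car} for good
characteristic and in \cite{Sp85} for all characteristics. By \eqref{Vg} and
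Frobenius reciprocity, $E$ occurs in $V(M,\OO)$ if and only if a constituent
of its restriction to $W_M$ is attached to $\OO$. Such a constituent $E'$
satisfies $n_{E'}\geq b(M,\OO)$.

\begin{proposition}\label{E6}
Let $G$ be of type $E_6$. For every $p$ we have $\Rep_\Sigma=\{E_\Sigma\}$,
except for three strata, where $\Rep_\Sigma$ is
$$\{\phi_{30,3},\ \phi_{30,3}+\Lambda^2\},\qquad
\{\phi_{30,15},\ \phi_{30,15}+\Lambda^4\},$$
$$\{\phi_{80,7},\ \phi_{80,7}+\phi_{90,8},\
\phi_{80,7}+2\phi_{90,8}+\Lambda^3\}.$$
\end{proposition}
\pf The representations outside $\Irr_*(W)$ are $\Lambda^2$, $\phi_{90,8}$,
$\Lambda^3$ and $\Lambda^4$. For every $p$, the reducible modules $V_u^G$ are
the last members of the three lists. In the third one $A(u)=S_3$, and the
constituents correspond to the trivial, the two-dimensional and the sign
representation.

The proper isolated subgroups have type $A_5+A_1$ or $3A_2$. On their Weyl
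groups every constituent $E'$ of $\Lambda^k$ has $n_{E'}\leq k(k+1)/2$. By
Corollary \ref{extremes} and \eqref{beta}, the values of $\beta$ on the four
representations are $3$, $7$, $7$ and $15$.

A pseudo-Levi subgroup that is not a Levi subgroup has type $4A_1$,
$A_3+2A_1$, $3A_2$ or $A_5+A_1$. All unipotent classes in type $A$ are
Richardson. So Proposition \ref{monotone} allows us to replace a datum
supported on such a subgroup by one of the form $(L,\{1\})$. If $L$ is still
not a Levi subgroup of $G$, then $b\in\{4,8,9,16\}$ and $V'$ is irreducible.

It remains to consider data $(L,\OO')$ with $L$ a Levi subgroup of $G$. For
them $V'$ is the first summand of \eqref{H}, with $M=G$. For $b=3$ and $b=15$
this leaves the two listed possibilities. The irreducible ones occur for the
trivial class in $L$ of type $3A_1$ and $A_5$, because $\Lambda^k$ does not
contain the sign representation of a parabolic subgroup of rank greater than
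$k$.

For $b=7$, the subgroups $H=S_3,S_2,1$ give the three listed modules, and the
subgroup of order $3$ would give $\phi_{80,7}+\Lambda^3$. The multiplicity of
$\phi_{90,8}$ in the representations induced from $\sgn$ of $2A_2+A_1$, from
$\sgn$ of $A_3+A_1$, and from $\Lambda^3$ of $D_4$ is $0$, $1$ and $2$,
respectively \cite{Al}. The first two do not contain $\Lambda^3$. So the three
listed modules occur.

Finally, let $L\neq G$ and suppose that $\Lambda^3$ occurs in $V'(L,\OO')$.
Since $b=7$, the inequality $n_{E'}\geq7$ forces $L$ to be of type $D_4$ or
$D_5$, with the third exterior power of its reflection representation attached
to $\OO'$. The sequence of $\OO'$ is then $(1,1,1,0,1)$ or $(2,1,1,0,1)$. In
the first case $\phi_{90,8}$ occurs, as we have just seen. The second class is
induced from the first by Remark \ref{addition}, so $\phi_{90,8}$ occurs there
too. This excludes $\phi_{80,7}+\Lambda^3$.\qed

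In type $F_4$ there are $20$ strata, and five representations lie outside
$\Irr_*(W)$. One is $\Lambda^2$. Two are the linear characters $\epsilon_l$
and $\epsilon_s$, equal to $-1$ exactly on the reflections in the long,
respectively short, roots. The last two are the two-dimensional
representations $\theta_l$ and $\theta_s$ that are trivial on the reflections
in the short, respectively long, roots. We write $\phi_B$ and $\phi_C$ for the
values of $V''$ at the trivial classes of the Levi subgroups of type $B_3$ and
$C_3$. They are the two representations $\phi_{8,9}$.

\begin{proposition}\label{F4}
Let $G$ be of type $F_4$. For every $p$ we have $\Rep_\Sigma=\{E_\Sigma\}$,
except for four strata, where $\Rep_\Sigma$ is
$$\{\phi_{9,2},\ \phi_{9,2}+\theta_l,\ \phi_{9,2}+\theta_s,\
\phi_{9,2}+\theta_l+\theta_s\},$$
$$\{\phi_{12,4},\ \phi_{12,4}+\Lambda^2,\ \phi_{12,4}+2\Lambda^2\},\qquad
\{\phi_B,\ \phi_B+\epsilon_l\},\qquad\{\phi_C,\ \phi_C+\epsilon_s\}.$$
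In particular, there are $27$ substrata.
\end{proposition}
\pf For $p\neq2$, the representations $\theta_l,\theta_s,\Lambda^2,
\epsilon_l,\epsilon_s$ are attached to $F_4(a_1)$, $F_4(a_2)$, $F_4(a_3)$,
$F_4(a_3)$ and $A_2$. For $p=2$ they are attached to $F_4(a_2)$, $F_4(a_2)$,
$F_4(a_3)$, $\tilde A_2$ and $A_2$.

The proper isolated subgroups have type $B_4$, $C_3+A_1$, $A_3+\tilde A_1$
(for $p\neq2$) and $A_2+\tilde A_2$ (for $p\neq3$). The restrictions to the
first two Weyl groups are
$$\begin{array}{c|l|l}
&B_4&C_3+A_1\\ \hline
\theta_l&E_{(2,0,2)}&1+E_{(0,3)}\otimes\sgn\\
\theta_s&1+E_{(0,4)}&E_{(2,0,1)}\otimes1\\
\Lambda^2&E_{(2,1,0,1)}&E_{(1,1,0,1)}\otimes1+E_{(2,1)}\otimes\sgn\\
\epsilon_l&E_{(1,0,1,0,1,0,1)}&E_{(0,3)}\otimes\sgn\\
\epsilon_s&E_{(0,4)}&E_{(1,0,1,0,1)}\otimes1
\end{array}$$
For the type $(2,0)$ we have $(2,0,2)^*=(0,4)^*=(2,2)$ and
$(1,0,1,0,1,0,1)^*=(1,1,0,1,0,1)$. For the type $(1,1)$ we have
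$(0,3)^*=(2,1)$. The other sequences in the table are distinguished. Together
with the restrictions to the groups of type $A$, this gives the largest value
of $b(M,\OO)$ at which each representation occurs:
$$\begin{array}{c|cccccc}
M&F_4,\ p\neq2&F_4,\ p=2&B_4&C_3+A_1&A_3+\tilde A_1&A_2+\tilde A_2\\ \hline
\theta_l&1&2&2&2&2&1\\
\theta_s&2&2&2&2&1&1\\
\Lambda^2&4&4&4&4&3&3\\
\epsilon_l&4&9&9&2&6&3\\
\epsilon_s&9&9&2&6&1&3
\end{array}$$
By Corollary \ref{extremes}, the values of $\beta$ are $2,2,4,9,9$ for every
$p$. Wherever the maximum of a row is attained the multiplicity is one, except
that $\Lambda^2$ occurs twice at the unipotent class $F_4(a_3)$.

The only strata with $b=2$ and $b=4$ are those of $\phi_{9,2}$ and
$\phi_{12,4}$. The isolated datum with $b=9$ at which $\epsilon_s$ occurs is
$(G,A_2)$, and it is induced from the trivial class of $C_3$. For $\epsilon_l$
it is $(G,\tilde A_2)$ if $p=2$, and the class $(1,1,0,1,0,1)$ of $B_4$ if
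$p\neq2$. Both are induced from the trivial class of $B_3$. By Corollary
\ref{extremes}, no module outside our lists can occur. We have also seen that
the last member of each list occurs: for the first list, use $F_4(a_2)$ if
$p=2$ and the class $(2,2)$ of $B_4$ if $p\neq2$.

The irreducible members occur at the trivial classes of the Levi subgroups of
type $A_1+\tilde A_1$, $A_2+\tilde A_1$, $B_3$ and $C_3$. The trivial class of
the Levi subgroup of type $B_2$ gives $\phi_{12,4}+\Lambda^2$. The class
$(2,0,1)$ of the Levi subgroup of type $C_3$ has irreducible $V_v$ for all
$p$, and it gives $\phi_{9,2}+\theta_s$. For $p=2$ the same class in $B_3$
gives $\phi_{9,2}+\theta_l$. For $p\neq2$ this last module occurs at the
product of the class $(2,1)$ of $C_3$ and the trivial class of $A_1$.\qed

In the two remaining types we use the rigid data.

\begin{proposition}\label{E78}
Let $(E,E')$ be $(\phi_{512,11},\phi_{512,12})$ if $G$ is of type $E_7$, and
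$(\phi_{4096,11},\phi_{4096,12})$ if $G$ is of type $E_8$. For every $p$, the
representation $E'$ occurs in $V'_g$ for all $g$ in the stratum of $E$.
\end{proposition}
\pf The representation $E$ is the value of $V''$ at the trivial class of a
Levi subgroup of type $A_4+A_1$, while $E'\notin\Irr_*(W)$ by \cite{L15}. By
\eqref{beta} we have $\beta(E')\leq11$. So, by Corollary \ref{extremes}, it is
enough to show that $E'$ occurs in $V(M,\OO)$ for every rigid datum in the
stratum of $E$. Such a datum has $b=11$.

The only unipotent class of $G$ in this stratum is induced from the Levi
subgroup above, so $M\neq G$. We claim that the Levi envelope of $M$ is not of
type $E_7$ or $E_8$. Otherwise $M$ would have one of the types
$$E_7,\quad D_6+A_1,\quad A_7,\quad A_5+A_2,\quad 2A_3+A_1,$$
$$D_8,\quad E_7+A_1,\quad E_6+A_2,\quad D_5+A_3,\quad A_8,\quad A_7+A_1,\quad
A_5+A_2+A_1,\quad 2A_4,$$
where factors of type $D$ occur only for $p\neq2$. In type $A$ the only rigid
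class is the trivial one. In good characteristic, the smallest value of
$\dim{\mathcal B}_u$ on the rigid classes of $D_5$, $D_6$, $D_8$, $E_6$ and
$E_7$ is $8$, $12$, $14$, $9$ and $17$, respectively \cite{Sp82}. Induction of
classes corresponds to truncated induction of the representations $E_{u,1}$
\cite{LS79}, so an induced class remains induced in bad characteristic. The
only additional class of $E_6$ or $E_7$ in bad characteristic has
$\dim{\mathcal B}_u=15$. Hence $b\geq12$ for a rigid class in each of the
listed groups, and the claim follows.

Thus $V(M,\OO)$ is induced from a parabolic subgroup $W'$ with no component of
type $E_7$ or $E_8$. The automorphism $\sqrt q\mapsto-\sqrt q$ exchanges the
characters of the Hecke algebra of $W$ that correspond to $E$ and $E'$, and it
fixes all irreducible characters of the Hecke algebra of $W'$
\cite[Chapter 9]{GP}. So $E$ and $E'$ have the same restriction to $W'$. They
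therefore have the same multiplicity in $V(M,\OO)$, namely one.\qed

\section{Lusztig's conjectures}

We can now collect the results.

\begin{theorem}\label{main}
Let $G$ be a quasi-simple algebraic group over an algebraically closed field
of any characteristic.
\begin{enumerate}
\item[(1)] Property {\rm(b)} holds for all strata of $G$ if and only if $G$ is
of type $A_n$, $B_n$ or $C_n$ with $n\leq4$, $D_4$, $D_5$, $G_2$ or $E_6$.
\item[(2)] Property {\rm(c)} holds for all strata of $G$ if $G$ is of
classical type or of type $G_2$, $F_4$ or $E_6$.
\end{enumerate}
\end{theorem}
\pf In types $A_n$ and $G_2$ we have $\Irr_*(W)=\Irr(W)$. Then $V'_g=V''_g$ by
\eqref{beta}, and both properties hold.

\noindent(1) For $B_n$ and $C_n$ with $n\leq4$, and for $D_4$ and $D_5$,
Example \ref{small} shows that either $\SS(c)$ has one element, or it has two
elements with different boundaries. So (b) holds by Corollary
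\ref{triangular}. In type $E_6$ it holds by Proposition \ref{E6}.

For the other classical groups and in types $E_7$ and $E_8$, Example
\ref{few} and Proposition \ref{E78} provide a stratum in which no $V'_g$ is
irreducible. In type $F_4$, the first two lists in Proposition \ref{F4} are
linearly dependent. In all these cases (b) fails by Remark \ref{tests}.

\noindent(2) This follows from Corollary \ref{triangular} and Propositions
\ref{E6} and \ref{F4}.\qed

\begin{remark}
Property {\rm(c)} is left open in types $E_7$ and $E_8$. By \eqref{Vg} it is a
finite question, involving the Springer correspondence of the pseudo-Levi
subgroups in characteristics $0$, $2$, $3$ and $5$ and the induction tables in
{\rm\cite{Al}}. We have not carried out this computation.
\end{remark}

\end{document}
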